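\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{Coarse universality without ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ku}{\mathcal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
Baudier and Rosendal proved in ZFC that a separable metric space containing coarse copies of all the integer Schreier spaces is coarsely universal for separable metric spaces. We give a short, self-contained proof that uses neither descriptive set theory nor ordinal ranks. A coarse embedding of the integer grid of $c_0$ is built one point at a time by the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

Extending work of Szlenk \cite{Szlenk}, Bourgain \cite{Bourgain} proved that a separable Banach space is isomorphically universal as soon as it contains all separable reflexive spaces. He measured the presence of a universal space by the rank of a tree, and used the fact that a closed well-founded tree on a Polish space has countable rank. Baudier, Lancien, Motakis and Schlumprecht \cite{BLMS} carried this method over to metric spaces. Their test spaces for coarse embeddings are the sets $\Z[\ku S_\alpha]_{c_0}$ of integer vectors in $c_0$ supported on a member of the Schreier family $\ku S_\alpha$. No single one of these is coarsely universal (see \cite{BLMS} or, for a combinatorial proof, \cite{JKS}), but together they force universality.

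\begin{theorem*}[Baudier--Rosendal \cite{BR}]
Let $E$ be a separable metric space into which $\Z[\ku S_\alpha]_{c_0}$ coarsely embeds for each $\alpha<\omega_1$. Then all separable metric spaces coarsely embed into $E$.
\end{theorem*}

The first proof, in \cite{BLMS}, assumed Martin's Axiom and the failure of the Continuum Hypothesis, in order to find uncountably many embeddings with common moduli. Baudier and Rosendal removed these assumptions by making the moduli part of the objects being ranked. They define a relation on a Borel set of quadruples, each consisting of two moduli, a finite set of basis vectors and a map into $E$, and show that its ill-foundedness detects a coarse copy of $c_0$. They then play the Kunen--Martin boundedness theorem for analytic well-founded relations \cite[Theorem 31.1]{Kechris} against the fact that $\ku S_\alpha$ has rank $\omega^\alpha+1$.

The purpose of this note is to prove the theorem with none of this apparatus. For coarse questions, $E$ may be taken countable. If we then fix just one value of the embedding and one integer bound on its moduli at a time, each step offers only countably many choices, and one of these must work for uncountably many $\alpha$. All we need to know about the Schreier spaces is that each contains the product of $\Z$ with any earlier one.

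The idea of recording the moduli along with the map is due to \cite{BR}, and the reduction to the integer grid of $c_0$ is already in \cite{BLMS}. Our recursion is modelled on the familiar way of finding a branch through a countable tree of unbounded rank. What is added here is the reduction to countably many choices, which lets the recursion run directly on the given embeddings.

Section \ref{sec:main} contains the proof. Like the earlier ones, it ends with an application of Aharoni's theorem \cite{Aharoni}. For completeness, Section \ref{sec:aharoni} proves the weak form of that theorem which we use.

\section{Coarse universality}\label{sec:main}

\subsection{Bounds on the moduli}
Let $\N=\{1,2,\ldots\}$. A map $\phi\colon X\to E$ between metric spaces is a \emph{coarse embedding} if its moduli
\begin{align*}
\omega_\phi(r)&=\sup\{d(\phi(x),\phi(x')) \mid d(x,x')\leqslant r\},\\
\kappa_\phi(r)&=\inf\{d(\phi(x),\phi(x')) \mid d(x,x')\geqslant r\}
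\end{align*}
satisfy $\omega_\phi(r)<\infty$ for all $r$ and $\lim_{r\to\infty}\kappa_\phi(r)=\infty$. For $r,N\in\N$, call $N$ an \emph{$r$-bound} for $\phi$ if, for all $x,x'\in X$,
\begin{equation}\label{eq:bound}
\begin{split}
d(x,x')\leqslant r&\;\Rightarrow\; d(\phi(x),\phi(x'))\leqslant N,\\
d(\phi(x),\phi(x'))\leqslant r&\;\Rightarrow\; d(x,x')\leqslant N.
\end{split}
\end{equation}
Then $\phi$ is a coarse embedding exactly when it has an $r$-bound for every $r\in\N$. Indeed, any $N$ with $\omega_\phi(r)\leqslant N$ and $\kappa_\phi(N)>r$ is an $r$-bound, while an $r$-bound $N$ gives $\omega_\phi(r)\leqslant N$ and $\kappa_\phi(N+1)\geqslant r$.

Compositions of coarse embeddings are coarse embeddings. Also, every separable metric space coarsely embeds into a countable subset of itself: move each point by at most $1$ into a countable dense set.

\subsection{Schreier spaces}
For each countable limit ordinal $\lambda$, fix an increasing sequence $(\lambda_n)$ of ordinals converging to $\lambda$. The Schreier families \cite{AA} consist of the empty set together with the following non-empty finite subsets of $\N$.
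\begin{itemize}
\item In $\ku S_0$, the singletons.
\item In $\ku S_{\alpha+1}$, the unions $A_1\cup\dots\cup A_n$ of non-empty sets $A_i\in\ku S_\alpha$ with $n\leqslant\min A_1$ and $\max A_i<\min A_{i+1}$ for $i<n$.
\item In $\ku S_\lambda$, the sets $A$ such that $A\in\ku S_{\lambda_n}$ for some $n\leqslant \min A$.
\end{itemize}
Taking $n=1$ shows that $\ku S_\alpha\subseteq\ku S_{\alpha+1}$. By an immediate induction, each $\ku S_\alpha$ contains the singletons and is closed under the translations $A\mapsto A+m$, $m\in\N$.

Let $G=\Z[e_1,e_2,\ldots]\subseteq c_0$ be the set of finitely supported integer sequences, with the supremum metric, and write
$$
Z_\alpha=\Z[\ku S_\alpha]_{c_0}=\Big\{\sum_{i\in A}t_ie_i \;\Big|\; A\in\ku S_\alpha,\ t_i\in\Z\Big\}\subseteq G.
$$
Products will carry the maximum metric. The next lemma restates a standard property of the Schreier families.

\begin{lemme}\label{lem:shift}
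If $\alpha<\beta<\omega_1$, there is an isometric embedding of $\Z\times Z_\alpha$ into $Z_\beta$ sending $(0,0)$ to $0$.
\end{lemme}

\begin{proof}
The map $(t,x)\mapsto te_m+\sum_i x_ie_{m+i}$ will do, provided that
$$
\{m\}\cup(A+m)\in\ku S_\beta\quad\text{for all }A\in\ku S_\alpha.
$$
We check by induction on $\beta>\alpha$ that this holds for all large $m$. For $\beta=\alpha+1$, any $m\geqslant2$ works, because $\{m\}$ and $A+m$ belong to $\ku S_\alpha$. For $\beta=\gamma+1$ with $\gamma>\alpha$, use $\ku S_\gamma\subseteq\ku S_\beta$. For $\beta$ a limit, fix $n$ with $\beta_n>\alpha$. For all large $m\geqslant n$, the sets in question lie in $\ku S_{\beta_n}$ and have minimum at least $n$, so they lie in $\ku S_\beta$.
\end{proof}

\subsection{Embedding the integer grid}
We view $\Z^k\times Z_\alpha$ as a subset of $G$ by concatenating sequences. In particular, it contains $\Z^k=\Z[e_1,\ldots,e_k]$. Applying Lemma \ref{lem:shift} to the coordinates after the $k$th, we obtain, for all $k\geqslant 0$ and $\alpha<\beta$, an isometric embedding
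\begin{equation}\label{eq:iota}
\iota\colon \Z^{k+1}\times Z_\alpha\longrightarrow \Z^k\times Z_\beta
\quad\text{fixing every point of }\Z^k.
\end{equation}

\begin{prop}\label{prop:grid}
If every $Z_\alpha$, $\alpha<\omega_1$, coarsely embeds into a countable metric space $E$, then so does $G$.
\end{prop}

\begin{proof}
List $G$ as $z_1,z_2,\ldots$ so that $z_k\in\Z^k$ for all $k$. This is achieved by inserting copies of $0$ into any enumeration. We choose pairs $(y_1,N_1),(y_2,N_2),\ldots$ in $E\times\N$ recursively, so that the following holds for each $k\geqslant0$.
\begin{itemize}
\item[$(*_k)$] For uncountably many $\alpha<\omega_1$, there is a coarse embedding $\phi\colon\Z^k\times Z_\alpha\to E$ such that, for all $1\leqslant j\leqslant k$, we have $\phi(z_j)=y_j$ and $N_j$ is a $j$-bound for $\phi$.
\end{itemize}

The hypothesis gives $(*_0)$. Assume $(*_k)$ and let $\alpha<\omega_1$ be arbitrary. Since uncountable subsets of $\omega_1$ are unbounded, $(*_k)$ supplies such an embedding $\phi\colon\Z^k\times Z_\beta\to E$ with $\beta>\alpha$. With $\iota$ as in \eqref{eq:iota}, put
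$$
\phi_\alpha=\phi\circ\iota\colon\Z^{k+1}\times Z_\alpha\longrightarrow E.
$$
As $\iota$ is isometric and fixes $z_1,\ldots,z_k$, the map $\phi_\alpha$ is a coarse embedding that still meets the requirements for $j\leqslant k$. Let $M_\alpha$ be a $(k+1)$-bound for $\phi_\alpha$. The pairs $(\phi_\alpha(z_{k+1}),M_\alpha)$ range over the countable set $E\times\N$, so uncountably many of them coincide. Taking their common value as $(y_{k+1},N_{k+1})$ gives $(*_{k+1})$.

Now set $\psi(z_j)=y_j$. Given $i,j,r\in\N$, take $k\geqslant i,j,r$ and any one map $\phi$ from $(*_k)$. Then $y_i=\phi(z_i)$, $y_j=\phi(z_j)$, and $N_r$ is an $r$-bound for $\phi$. This shows that $\psi\colon G\to E$ is well defined and that it satisfies \eqref{eq:bound} with $N=N_r$ at every pair $z_i,z_j$. Hence $\psi$ is a coarse embedding.
\end{proof}

Note that no single $\alpha$ is required to serve for all $k$. This is why we never need an uncountable family of embeddings with common moduli.

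\begin{proof}[Proof of the Theorem]
The space $E$ coarsely embeds into a countable subset $D\subseteq E$. So every $Z_\alpha$ coarsely embeds into $D$ and, by Proposition \ref{prop:grid}, so does $G$. Finally, every separable metric space coarsely embeds into $G$, by Aharoni's theorem or by Lemma \ref{lem:aharoni} below.
\end{proof}

\section{A remark on Aharoni's theorem}\label{sec:aharoni}

Aharoni \cite{Aharoni} showed that every separable metric space admits a bi-Lipschitz embedding into $c_0$. Rounding the coordinates towards zero turns this into a coarse embedding into $G$. That consequence also has a quick direct proof, which is a variant of the constructions of Aharoni and Assouad \cite{Assouad}.

\begin{lemme}\label{lem:aharoni}
Every separable metric space $X$ coarsely embeds into $G$.
\end{lemme}

\begin{proof}
We may assume that $X=\{x_1,x_2,\ldots\}$ is countable. For $n,r\in\N$, consider the $1$-Lipschitz function
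$$
f_{n,r}(x)=\max\Big\{0,\ \min\big\{d(x,\{x_1,\ldots,x_n\})-r,\ \ 3r-d(x,x_{n+1})\big\}\Big\}.
$$
It vanishes at $x_j$ unless $n<j$ and $r<d(x_j,x_1)$. Thus, identifying $\N^2$ with $\N$, the formula $F(x)=\big(\lfloor f_{n,r}(x)\rfloor\big)_{n,r}$ defines a map $F\colon X\to G$, and
$$
\norm{F(x)-F(y)}\leqslant d(x,y)+1.
$$
Suppose that $d(x,y)\geqslant5r$. Exchanging $x$ and $y$ if necessary, we have $d(x,x_1)>2r$. Let $n\geqslant 1$ be least with $d(x,x_{n+1})\leqslant2r$, which exists because $x$ occurs in the list. Then $f_{n,r}(x)\geqslant r$, whereas $d(y,x_{n+1})\geqslant3r$ gives $f_{n,r}(y)=0$. Therefore $\norm{F(x)-F(y)}\geqslant r$, and $F$ is a coarse embedding.
\end{proof}

\end{document}
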